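\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,bm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A gap between Bayes-optimal learning and every cost function in a discrete space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider unsupervised learning of a direction with components $\pm1$. We prove the replica prediction for the overlap of the best binary estimator, and show that no cost function of the pattern projections attains it. The cost may be discontinuous, non-additive and dependent on the dimension, and may be used at any temperature: the overlap falls short by a positive amount that does not depend on the cost. The only exceptions are a linear modulation of the patterns and the phases in which nothing or everything is learned. Replica symmetry is not assumed.
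\end{abstract}

A central idea in the statistical mechanics of learning is to turn inference into the minimization of an energy. For continuous parameters little need be lost in doing so. In the problem of finding a preferred direction in a cloud of patterns~\cite{unsup}, replica calculations yield a potential whose minimum on the sphere is Bayes-optimal~\cite{optpot}. The construction has been extended to other priors~\cite{Mest}, and barriers are known when the penalty must be convex~\cite{CM}. For binary parameters, Copelli, Van den Broeck and Opper~\cite{CVO} used replicas to compute the overlap $R_{bb}$ of the best binary estimator. They found that their optimal potential misses it, except in a linear case which seemed to be the only exception (see also~\cite{CV}). Their argument ranges over replica symmetric solutions at zero temperature. It does not cover broken replica symmetry, positive temperature, or costs that are not sums over patterns. Later rigorous work gives the Bayes-optimal free energy of supervised models~\cite{BKMMZ}, and the free energy of the Ising perceptron for unstructured patterns and a given bounded potential~\cite{OAI}, but we know of no bound on the overlap that separates all potentials from $R_{bb}$. In this paper we prove the formula for $R_{bb}$, eq.~\ref{Rbb}, and then obtain such a bound. Our main result, eq.~\ref{gap}, is a gap below $R_{bb}$ that is uniform over all measurable costs and all temperatures. It also shows that the linear case is the only nontrivial exception.

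The setting is the following. The direction $\B$ is uniform on $\{-1,1\}^N$. Given $\B$, one draws $p=\lfloor\alpha N\rfloor$ independent patterns $\bm\xi^\mu$ with density $\phi(\B\cdot\bm\xi/\sqrt N)$ relative to the standard Gaussian measure $\D\bm\xi$, where $\phi=\mathcal Ne^{-U}$~\cite{sphere}. The projection $t$ on $\B$ has law $\phi(t)\D t$, with averages $\langle\cdot\rangle_*$. We allow $U=+\infty$, and assume only that $\phi$ is not constant and that $\langle U^2\rangle_*<\infty$. Functions are identified if they agree almost everywhere. The matrix with rows $\bm\xi^\mu/\sqrt N$ can be written as
\begin{equation}\label{X}
X=W+(\bt-W\B)\B^T/N ,
\end{equation}
where $W$ has independent centered Gaussian entries of variance $1/N$, and $W$, $\bt$, $\B$ are independent.

A \emph{cost} is any Borel function $\mathcal H:\mathbb R^p\to\mathbb R\cup\{+\infty\}$. It judges a candidate $\J\in\{-1,1\}^N$ by its projections $X\J$. A \emph{cost-based rule} draws $\J$ with probabilities $P(\J|X)$ such that, for some cost,
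\begin{equation}\label{rule}
\mathcal H(X\J')\le\mathcal H(X\J)\quad\Longrightarrow\quad P(\J'|X)\ge P(\J|X).
\end{equation}
This includes the Boltzmann distribution at any temperature, and the ground state with ties broken uniformly. The potentials of~\cite{CVO} are the case $\mathcal H(\bm\lambda)=\sum_\mu V(\lambda^\mu)$. Costs and temperatures may depend on $N$, $\alpha$ and $U$ in any way. Performance is measured by $\E|\J\cdot\B|/N$, since $\B$ and $-\B$ cannot be told apart when $U$ is even.

We start with the free energy of Gibbs learning. Put $\phi_q(\omega)=\int\D z\,\phi(\omega+\sqrt{1-q}\,z)$ and
\begin{equation}
\Psi(q)=\int\D z\,(\phi_q\ln\phi_q)(\sqrt q\,z),\qquad
\psi(r)=\int\D z\,\ln\cosh(r+\sqrt r\,z)-\frac r2 ,
\end{equation}
and let $\psi^*(q)=\sup_{r\ge0}[rq/2-\psi(r)]$. For $0<q<1$ consider the scalar channels $\omega=qt+\sqrt{q(1-q)}\,w$ and $h=rB+\sqrt r\,z$, with $w,z$ standard normal and $B=\pm1$. Set $g=\phi_q'/\phi_q$, so that $g(\omega)=(\E[t|\omega]-\omega)/(1-q)$. The usual formulas for the first two derivatives of the mutual information of a Gaussian channel~\cite{GSV} read
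\begin{equation}\label{der}
\begin{gathered}
2\Psi'=\E g(\omega)^2,\qquad 2\Psi''=\E g'(\omega)^2,\\
2\psi'=\E B\tanh h=\E\tanh^2h,\qquad 2\psi''=\E(1-\tanh^2h)^2 .
\end{gathered}
\end{equation}
Thus $\Psi$ is convex and strictly increasing. It is continuous on $[0,1]$, $\Psi''$ is bounded away from $q=1$, and $g$ is smooth with at most linear growth~\cite{reg}.

For later use we treat a slightly more general problem. Only $N'$ columns of $X$ are observed, with $N'/N\to\theta\in(0,1]$. On these columns one also observes, up to time $\gamma$, a Brownian motion $\by$ with drift $\B$, which acts as a symmetry breaking field. The partition function is
\[
Z=2^{-N'}\sum_{\J\in\{-1,1\}^{N'}}e^{\by\cdot\J-N'\gamma/2}\prod_\mu\phi_{N'/N}\big((X\J)_\mu\big).
\]
Let $f_N(\alpha,\gamma)=N^{-1}\E\ln Z$, interpolated linearly between integer values of $\alpha N$. Then
\begin{equation}\label{free}
\lim_{N\to\infty}f_N(\alpha,\gamma)=\max_{0\le q\le\theta}\Big[\alpha\Psi(q)+\frac{\gamma q}2-\theta\psi^*(q/\theta)\Big].
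\end{equation}
For supervised models the corresponding formula is proved in~\cite{BKMMZ}. The following derivation uses adaptive interpolation~\cite{BM}, in the Hamilton--Jacobi form of~\cite{Mourrat}.

Let $\m$ and $\Sigma$ be the posterior mean and covariance, and $Q=\E|\m|^2/N$. It\^o's formula gives
\[
d\ln Z=\m\cdot(d\by-\m\,d\gamma)+\tfrac12|\m|^2d\gamma,\qquad d\m=\Sigma\,(d\by-\m\,d\gamma),
\]
so that $2\partial_\gamma f_N=Q$ and $\partial_\gamma Q=\E\,\mathrm{tr}\,\Sigma^2/N$. A new pattern $\bm\xi$ multiplies $Z$ by its predictive density $\varrho(\bm\xi)$. By Jensen's inequality,
\begin{equation}\label{ui}
\int\D\bm\xi\,\varrho\ln^2\varrho\le1+\langle\ln_+^2\phi\rangle_*<\infty .
\end{equation}
The law of $\ln Z$ does not depend on $\B$. The Efron--Stein and Gaussian Poincar\'e inequalities therefore give $\mathrm{Var}\ln Z=O(N)$. Integrating $d\ln Z$ over $[\gamma,\gamma+\epsilon]$, and using that $\m$ is a martingale, we get
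\[
\E\big||\m|^2/N-Q\big|\le4\sqrt{Q(\gamma+\epsilon)-Q(\gamma)}+O\big(1/(\epsilon\sqrt N)\big).
\]
For two posterior samples $\J,\J'$, the posterior variance of $\J\cdot\J'$ is $2\m^T\Sigma\m+\mathrm{tr}\,\Sigma^2\le3N(\mathrm{tr}\,\Sigma^2)^{1/2}$. Since $Q$ increases with $\gamma$ and $Q\le1$, it follows that
\begin{equation}\label{conc}
\int d\gamma\;\E\,|\J\cdot\J'/N-Q|\to0
\end{equation}
over any bounded interval, uniformly for bounded $\alpha$.

Whenever the overlap concentrates, so do its conditional means $\J\cdot\m/N$ and $\bar q=|\m|^2/N$, and
\begin{equation}\label{pred}
\E\int\D\bm\xi\,\big|\varrho(\bm\xi)-\phi_{\bar q}(\bm\xi\cdot\m/\sqrt N)\big|\to0 .
\end{equation}
Indeed, for bounded $\phi$ the mean square difference is $\E[\mathcal K(\J\cdot\J'/N)-2\mathcal K(\J\cdot\m/N)+\mathcal K(\bar q)]$. Here $\mathcal K(c)=\E\phi(z)\phi(z')$, for standard normal $z,z'$ of correlation $c$, is continuous on $[-1,1]$. General $\phi$ follows by approximation in $L^1(\D t)$. The increment of $Nf_N$ due to one pattern is $\E\int\D\bm\xi\,\varrho\ln\varrho$, and eq.~\ref{ui} gives uniform integrability. Hence $\partial_\alpha f_N=\Psi(Q)$, up to an error that vanishes in the sense of eq.~\ref{conc}. The interpolation in $\alpha$ is harmless, because one pattern increases $Q$, and increases $\int Q\,d\gamma$ by at most $2\Psi(1)/N$.

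Replacing $\Psi$ by its tangent near $q=1$, at the price of an arbitrarily small uniform error, we may take $\Psi'$ Lipschitz. Let $\dot\gamma_s=2\Psi'(q_s)$ with $\gamma_0=\gamma$, and put $Q_s=Q(\alpha-s,\gamma_s)$. Up to the errors just described,
\begin{equation}\label{sum}
f_N(\alpha,\gamma)=\theta\psi(\gamma_\alpha)+\int_0^\alpha ds\,\big[\Psi(Q_s)-\Psi'(q_s)Q_s\big].
\end{equation}
For constant $q_s=q$, convexity of $\Psi$ and the definition of $\psi^*$ bound eq.~\ref{sum} from below by the bracket in eq.~\ref{free}. For $q_s=Q_s$, take $q=2\theta\psi'(\gamma_\alpha)$. Then eq.~\ref{sum} equals
\[
\frac{\gamma q}{2}-\theta\psi^*(q/\theta)+\int_0^\alpha ds\,[\Psi(Q_s)+(q-Q_s)\Psi'(Q_s)],
\]
which is at most that bracket. In both cases $\partial\gamma_s/\partial\gamma\ge1$, so the errors vanish after integration over any interval of $\gamma$. Both sides of eq.~\ref{free} are Lipschitz in $\gamma$, uniformly in $N$, and eq.~\ref{free} follows.

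For $\theta=1$ and $\gamma=0$, the maximum is convex in $\alpha$ and $\Psi$ is strictly increasing. The maximizer is therefore unique except at countably many $\alpha$, the first order transitions. \emph{From now on $\alpha$ is not one of these points.} We denote the maximizer by $q=R_G$, and define $r=\hat R_G\in[0,\infty]$ by $q=2\psi'(r)$. If $0<q<1$, the first and second order conditions are
\begin{equation}\label{stat}
r=2\alpha\Psi'(q),\qquad 4\alpha\Psi''(q)\psi''(r)\le1 .
\end{equation}
The first is the saddle point equation of~\cite{CVO}, in whose notation $2\alpha\Psi'(q)=\mathcal F^2(\sqrt q)$.

For each $L\ge2$, split the rows into $L$ blocks $S$ and the columns into $L$ blocks $I$, of sizes as equal as possible. Deleting one $S$ and one $I$ gives a \emph{submodel}, with $\theta=1-1/L$ and load $\theta\alpha$. By convexity in $\gamma$, the limit points of $Q$ at $\gamma>0$ lie between the extreme maximizers in eq.~\ref{free}. These tend to $R_G$ as $\gamma\to0$ and $\theta\to1$. By eq.~\ref{conc} and a diagonal argument, we can thus fix a sequence $\gamma_N\to0$ along which the overlap concentrates in the full model and in every submodel. It tends to $q$ in the full model, and to $q$ in the submodels as $N\to\infty$ and then $L\to\infty$. Below, $\m$ is the posterior mean of the full model with this field. The field is only a tool, and no estimator is allowed to see it. Since $\B$ is itself a posterior sample, and $\E\,\mathrm{tr}\,\Sigma^2=o(N^2)$, we have in probability
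\begin{equation}\label{cov}
|\m|^2/N\to q,\qquad \m\cdot\B/N\to q,\qquad \mathbf v\cdot(\B-\m)/N\to0 ,
\end{equation}
for every $\mathbf v\in[-1,1]^N$ computed from $X$, $\by$ and independent randomness.

To describe the center of mass $\m$ we use Gaussian conditioning~\cite{AMP}, in the following form. Columns and rows carry labels independent of $W$, such as $B_i$, $t_\mu$, auxiliary normal variables and block indices. A \emph{program} is a finite list of steps on scalar random variables. A column step takes a square integrable function $x$ of the column label and the earlier column fields, and creates a row field $G[x]$. A row step takes a square integrable function $u$ of the row label and the earlier row fields, and creates a column field $K[u]$. The fields are centered, jointly Gaussian and independent of the labels, with
\[
\E G[x]G[x']=\E xx',\qquad \E K[u]K[u']=\alpha\E uu' .
\]
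\emph{One can construct $N$ independent copies of the column variables and $p$ independent copies of the row variables (given the block indices), written in boldface, such that}
\begin{equation}\label{se}
W\bx\simeq\mathbf G[x]+\sum_u\E\Big[\frac{\partial x}{\partial K[u]}\Big]\bu,\qquad
W^T\bu\simeq\mathbf K[u]+\alpha\sum_x\E\Big[\frac{\partial u}{\partial G[x]}\Big]\bx .
\end{equation}
The sums, called reaction terms, run over earlier steps, and the derivatives are distributional. The sign $\simeq$ means that the difference has norm $o(\sqrt N)$ in probability.

To see this, write $W=\sqrt{1-1/N}\,W^0+W^1/\sqrt N$ with $W^0,W^1$ independent copies of $W$. It suffices to prove eq.~\ref{se} for $W^0$. By linearity, the $x$'s and the $\sqrt\alpha\,u$'s may be taken orthonormal. Let $\hat\bx,\hat\bu$ be the corresponding Gram--Schmidt unit vectors. By the law of large numbers, $\sqrt N\hat\bx\simeq\bx$ and $\sqrt N\hat\bu\simeq\bu$. Let $P$ and $P'$ project off the earlier $\hat\bx$'s and $\hat\bu$'s. Given the history, that is, the labels, the fields and the earlier products $W^0\hat\bx$ and $W^{0T}\hat\bu$, the part $P'W^0P$ is still Gaussian and the rest of $W^0$ is known. At a column step put
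\[
\mathbf G[x]=\sqrt N P'W^0\hat\bx+(1-P')\mathbf G' ,
\]
with a fresh standard normal vector $\mathbf G'$, and proceed likewise at a row step. This vector is standard normal and independent of the history. The component of $\sqrt NW^0\hat\bx$ along an earlier $\hat\bu$ is $\mathbf K[u]\cdot\hat\bx=\sqrt N(\E K[u]x+o(1))$. Gaussian integration by parts gives eq.~\ref{se}. We also see that, for a vector $\mathbf v$ determined by the history, $W\mathbf v$ is conditionally Gaussian with
\begin{equation}\label{cond}
\text{mean }M\mathbf v,\qquad\text{covariance }\Big(1-\frac1N\Big)\frac{|P\mathbf v|^2}{N}\,P'+\frac{|\mathbf v|^2}{N^2}\,\mathbf 1 .
\end{equation}
Here $\|M\|\le2\|W^0\|$ is bounded with high probability. Finally, applying a continuous function of linear growth to each component preserves the closeness of an arbitrary vector to a vector of independent copies~\cite{cont}. We use this repeatedly for $g$.

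Suppose that $0<q<1$, and run the program
\begin{equation}\label{iter}
x^k=\tanh h^k-qB,\qquad u^k=g(qt+G[x^k]),\qquad h^{k+1}=rB+K[u^k],
\end{equation}
starting from $h^0=rB+\sqrt r z^0$ with a normal label $z^0$. It uses $\B$ and $\bt$, so it is not an algorithm. By eqs.~\ref{der} and~\ref{stat}, $\E(x^k)^2=q(1-q)$ and $h^k=rB+\sqrt rz^k$ with $z^k$ standard normal. In normalized Hermite polynomials, write $\tanh(r+\sqrt rz)=q+\sum_{n\ge1}a_n\mathrm{He}_n(z)$, and put
\[
T_1(\rho)=\sum_n\frac{a_n^2\rho^n}{q(1-q)},\qquad T_2(c)=\frac\alpha r\,\E g(\omega)g(\omega'),\qquad T=T_2\circ T_1 ,
\]
where $\omega,\omega'$ share $t$ and their noises have correlation $c$. By induction, $z^j$ and $z^l$ have correlation $\rho_j$ for $j<l$, where $\rho_0=0$ and $\rho_{j+1}=T(\rho_j)$. The function $T$ has nonnegative Taylor coefficients and $T(1)=1$. It is either constant or strictly convex, and $T'(1)=4\alpha\Psi''\psi''\le1$ by eq.~\ref{stat}. Hence $\rho_k$ increases to $1$.

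We claim that this iteration finds the center of mass. More precisely, in probability,
\begin{equation}\label{link}
(\m-q\B)\cdot\bx^k/N\to q(1-q)T_1(\rho_k).
\end{equation}
A result of this kind for the Sherrington--Kirkpatrick model is due to Chen and Tang~\cite{CT}. As there, we pass through cavity fields, but here Bayes optimality identifies their limit. For $k=0$ the claim follows from the independence of $z^0$. Assume it for $k$. Let $\approx$ denote equality up to an error, in units of $\sqrt N$ for vectors, that vanishes in probability as $N\to\infty$ and then $L\to\infty$, uniformly in the blocks.

For each pair $(S,I)$, append to the program a copy of eq.~\ref{iter} in which every $x^j$ is set to zero on $I$ and every $u^j$ on $S$. The fields are independent of the block indices. By induction on $j$, these masked variables therefore tend in mean square to the original ones as $L\to\infty$. Reading eq.~\ref{se} as an exact recursion for the masked copy, we obtain a vector $\bx^{SI}\approx\bx^k$ that vanishes on $I$. It uses no entry of $W$ in the rows $S$ or the columns $I$, and no $t_\mu$ with $\mu\in S$. Let also $\m^{SI}$ be the posterior mean of the submodel, extended by zero on $I$. By eq.~\ref{cov} with $\mathbf v=\m^{SI}$, we have $\m^{SI}\approx\m$. For $\mu\in S$ and $i\in I$ define
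\begin{equation}\label{cav}
\begin{aligned}
\omega^I_\mu&=qt_\mu+(W\bx^{SI})_\mu, &\qquad \tilde h_i&=rB_i+\big(W^Tg(\bm\omega^I)\big)_i,\\
\omega^{*I}_\mu&=(X\m^{SI})_\mu, & h^*_i&=\big(X^Tg(\bm\omega^{*I})\big)_i .
\end{aligned}
\end{equation}
The reaction terms in eq.~\ref{se} for the first line consist of masked vectors, which vanish on the block in question. Consequently $\tilde\bh\approx\bh^{k+1}$.

Let $\B_I$ be the restriction of $\B$ to $I$, and $\mathbf d=X\B_I$. Given $\B$, $\by$, $\mathbf z^0$ and the rows outside $S$, the rows in $S$ are independent and identically distributed. By eqs.~\ref{X} and~\ref{link}, the pair $(\omega^{*I}_\mu,\omega^I_\mu)$ is approximately distributed as $(\omega,\omega')$ with $c=T_1(\rho_k)$. With $q_1=\m^{SI}\cdot\B/N\approx q$ and $q_2=|\m^{SI}|^2/N\approx q$, Gaussian regression gives
\[
\frac N{|I|}\,\E[d_\mu|t_\mu,\omega^{*I}_\mu]=t_\mu-\frac{q_1(\omega^{*I}_\mu-q_1t_\mu)}{q_2-q_1^2}\approx\frac{t_\mu-\omega^{*I}_\mu}{1-q}.
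\]
Since $\E[g(\omega)(t-\omega)]=(1-q)\E g^2$, the law of large numbers yields
\[
\frac{|g(\bm\omega^{*I})|^2}N\approx\frac{|g(\bm\omega^{I})|^2}N\approx\frac{\mathbf d\cdot g(\bm\omega^{*I})}{|I|}\approx r,\qquad
\frac{g(\bm\omega^{*I})\cdot g(\bm\omega^{I})}N\approx r\rho_{k+1}.
\]
The columns $I$ of $X$ form the matrix $\mathbf d\B_I^T/|I|+W_I\Pi$, where $\Pi$ projects off $\B_I$. Given $\B$, the matrix $W_I\Pi$ is independent of $\mathbf d$, $\bm\omega^I$ and $\bm\omega^{*I}$. Dropping $\Pi$ changes $\tilde\bh$ on $I$ by a vector of norm $O(1)$. The empirical law of $(B_i,h_i^*,\tilde h_i)$ is therefore approximately that of $(B,rB+\sqrt rz,rB+\sqrt rz')$, where $z,z'$ have correlation $\rho_{k+1}$. In particular $\tanh\bh^*$, which is a function of $X$ and $\by$ only, has square error $\approx1-q$ per component. This is the error of the conditional mean $\m$, so $\tanh\bh^*\approx\m$ by Pythagoras' theorem. Eq.~\ref{link} for $k+1$ follows. Together with eq.~\ref{cov} it gives
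\begin{equation}\label{close}
|\m-\tanh\bh^k|^2/N\to2q(1-q)[1-T_1(\rho_k)],
\end{equation}
which tends to zero as $k\to\infty$.

We can now evaluate the best binary vector. By eq.~\ref{close}, $N^{-1}\sum_i|m_i|$ tends to $\E|\tanh h|=\E B\sign h=1-2H(\sqrt r)$, where $H(x)=\int_x^\infty\D z$. For $q=0$ or $1$, the same limit follows from eq.~\ref{cov}. By eq.~\ref{cov} again, no binary estimator has a larger overlap.

To attain this value without the field, let $q>0$. Draw $\by'$ from the conditional law of $\by$ given $X$, and compute the corresponding posterior mean $\m'$. The predictive density given $X$ alone is $\varrho_0=\E[\varrho|X]$. By Jensen's inequality, $f_N(\alpha,0)$ is convex in $\alpha$. Its increments therefore converge to the derivative of eq.~\ref{free}, that is, $\E\int\varrho_0\ln\varrho_0\to\Psi(q)$. By eq.~\ref{pred}, $\E\int\varrho\ln\varrho$ has the same limit. The mean relative entropy of $\varrho$ with respect to $\varrho_0$ thus vanishes. By Pinsker's inequality and eq.~\ref{pred}, the $L^1$ distance between $\phi_q(\bm\xi\cdot\m/\sqrt N)$ and $\phi_q(\bm\xi\cdot\m'/\sqrt N)$ vanishes as well. Up to $o(1)$, this distance is a continuous function of the angle between $\m$ and $\m'$. It is zero only at angle $0$ and, if $U$ is even, at angle $\pi$. Hence $\m'\simeq\pm\m$, and $\sign\m'$ attains the bound. We have proved the prediction of~\cite{CVO}:
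\begin{equation}\label{Rbb}
\lim_{N\to\infty}\ \sup_{\text{binary estimators}}\E\frac{|\J\cdot\B|}N=R_{bb}=1-2H\Big(\sqrt{\hat R_G}\Big).
\end{equation}
The relation $\m'\simeq\pm\m$ also shows that Gibbs learning without a field has $|\J\cdot\B|/N\to R_G$.

We turn to cost functions, and to the main result. \emph{If $U$ is not of the form $U(t)=c_1t+c_2$, and $0<R_G<1$, there is a number $\Delta=\Delta(U,\alpha)>0$ such that}
\begin{equation}\label{gap}
\limsup_{N\to\infty}\ \sup_{\text{cost-based rules}}\E\frac{|\J\cdot\B|}N\le R_{bb}-\Delta .
\end{equation}
The idea is that a cost sees only projections, and that exponentially many inferior vectors can imitate the projections of the best binary vector. Write $R=R_{bb}$. For $k\ge1$ let $\J^k=\sign\bh^k$, and append to the first $k$ rounds of eq.~\ref{iter} the column step $s=\sign h^k-RB$. By eqs.~\ref{X} and~\ref{se},
\begin{equation}\label{lambda}
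X\J^k\simeq\bm\lambda,\qquad\lambda=Rt+G[s]+\chi u^{k-1},
\end{equation}
where $\chi$ is twice the density of $h$ at zero. Let $\nu$ be the conditional law of $\bm\lambda$ given $\bt$. We shall prove two statements about arbitrary Borel sets $A\subset\mathbb R^p$, which may depend on $N$ and, measurably, on $\bt$.

\smallskip
\noindent(a) \emph{For every $\eta>0$ there is $\delta>0$, independent of $k$, with the following property. If $\nu(A)\le e^{-\eta N}$, then with probability $1-o(1)$ no vertex $\J$ within Hamming distance $\delta N$ of $\J^k$ has $X\J\in A$.}

\smallskip
\noindent(b) \emph{There are $\epsilon,\eta>0$ such that the following holds for every large $k$, with $n=\lfloor\epsilon N/4\rfloor$. If $\nu(A)\ge e^{-\eta N}$, then with probability at least $1/5-o(1)$ there are at least $2^n/6$ vertices $\J$ with $X\J\in A$ and $0<\J\cdot\B/N\le(1-\epsilon)R$.}
\smallskip

Both statements use the fact that clipping injects noise into the projections. Let $\sigma_k$ be the $L^2$ distance from $s$ to the span of $x^0,\dots,x^{k-1}$. We claim that $\sigma_k\ge\sigma_0$ for some $\sigma_0>0$ and all $k\geq1$. Multiplying all variables by $B$, we may take $B=1$. Let $\sum_jc_jx^j$ be the projection of $s$, and put $\Sigma_n=\sum_jc_j\mathrm{He}_n(z^j)$. Then
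\[
\E\Sigma_n^2=\sum_jc_j^2(1-\rho_j^n)+\sum_{j\ge1}(\rho_j^n-\rho_{j-1}^n)\Big(\sum_{l\ge j}c_l\Big)^2\le n\,\E\Sigma_1^2\le\frac n{a_1^2}.
\]
The last step holds because $a_1\Sigma_1$ is the first Hermite component of a variable of norm at most one. If $s=\sum_ns_n\mathrm{He}_n(z^k)$, it follows that $\sigma_k\ge|s_n|-\sqrt n\,|a_n|/a_1$ for every $n$. This is positive for some $n$: one has $\sum ns_n^2=\infty$ because the sign function jumps, whereas $\sum n^2a_n^2<\infty$.

To prove (a), condition on the history up to $\bh^k$. The law $P_0$ of $\bm\lambda$ is then Gaussian with covariance $\sigma_k^2\mathbf 1$. Let $P_\J$ be the law of $X\J$, for $\J$ in the Hamming ball. It is Gaussian, and given by eqs.~\ref{X} and~\ref{cond}. The difference $X\J^k-\bm\lambda$ is conditionally Gaussian and $o(\sqrt N)$, so its conditional mean is $o(\sqrt N)$. With high probability, uniformly in the ball, the means of $P_\J$ and $P_0$ thus differ by $O(\sqrt{\delta N})$. The covariance of $P_\J$ has eigenvalues $\sigma_k^2+O(\sqrt\delta)$, apart from at most $k$ eigenvalues of order $1/N$. In one dimension, two Gaussians with variances $v\sigma^2$ and $\sigma^2$, $v<2$, and with means a distance $d$ apart, satisfy
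\begin{equation}\label{chi}
\int\frac{P_1^2}{P_0}=\frac1{\sqrt{v(2-v)}}\exp\frac{d^2}{(2-v)\sigma^2}.
\end{equation}
For small $\delta$, the Schwarz inequality therefore gives $P_\J(A)^2\le N^ke^{C\delta N}P_0(A)$. The constant $C$ is independent of $k$ because $\sigma_k\ge\sigma_0$. The mean of $P_0(A)$ given $\bt$ is $\nu(A)$, so $P_0(A)\le e^{-\eta N/2}$ with high probability. The ball has at most $e^{N\mathcal S(\delta)}$ vertices, where $\mathcal S$ is the binary entropy. A union bound proves (a) as soon as $\mathcal S(\delta)+C\delta<\eta/4$.

Since $A$ has no regularity, coming close to it will not be enough for (b). We need the following exact hitting property, which holds in every dimension.

\smallskip
\noindent(c) \emph{There is an absolute constant $c_0>0$ such that the following holds for all large $n$ and all $p$. Let $\bm\zeta_1,\dots,\bm\zeta_n$ be independent standard normal vectors in $\mathbb R^p$, and let $A$ be a Borel set with $\Pr(\sum_j\bm\zeta_j\in A)\ge e^{-c_0n}$. Then, with probability at least $1/3$, there are signs $\tau_j=\pm1$ with $\sum_j\tau_j\bm\zeta_j\in A$.}
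\smallskip

We use three classical inequalities. Let $\mathbf z,\mathbf z'$ be standard normal vectors with correlation $\rho\in[0,1)$, let $P=\Pr(\mathbf z\in A)$, and put $F=\Pr(\mathbf z'\in A|\mathbf z)$. Hypercontractivity and its reverse form~\cite{hyper} state that $\E F^2\le P^{2/(1+\rho^2)}$ and $\E\ln F\ge(\ln P)/(1-\rho^2)$. Borell's theorem~\cite{Borell} states that, for given $P$, the probability $\Pr(\mathbf z\in A,\mathbf z'\notin A)$ is smallest for a half-space.

Put $A_0=A$ and $A_j=(A_{j-1}-\bm\zeta_j)\cup(A_{j-1}+\bm\zeta_j)$. Let $P_j=e^{-\ell_j}$ be the conditional probability that $\sum_{i>j}\bm\zeta_i\in A_j$, given $\bm\zeta_1,\dots,\bm\zeta_j$. It suffices to show that, with probability at least $2/3$, one has $P_j\ge1/2$ for some $j$. Suppose that $j<n/2$ and $\ln2\le\ell_j\le c'n$, for a small constant $c'$. Put $l=n-j$, and average over $\bm\zeta_{j+1}$ only. Under the law of $\sum_{i>j+1}\bm\zeta_i$, let $F_\pm$ be the measures of $A_j\mp\bm\zeta_{j+1}$, let $\bar F$ be their average, and let $D\le2\bar F$ be the measure of their symmetric difference. Then $P_{j+1}=\bar F+D/2$ and $\E\bar F=P_j$. The first two inequalities with $\rho^2=1/l$, and the third with $\rho=1-2/l$, give
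\[
\mathrm{Var}\,\bar F\le CP_j^2\,\frac{\ell_j}n,\qquad\E\ln\bar F\ge-\ell_j-C\,\frac{\ell_j}n,\qquad\E D\ge cP_j\sqrt{\frac{\ell_j}n},
\]
with absolute constants. For the last bound, let $H(b)=P_j$, so that $0\le b\le\sqrt{2c'n}$. The half-space value of $\E D$ is $\Pr(|\sqrt{1-1/l}\,z-b|<|z'|/\sqrt l)$, with $z,z'$ independent. This is at least a constant times $e^{-b^2/2}/\sqrt l$, and $e^{-b^2/2}$ is at least a constant times $P_j\sqrt{\ell_j}$. Next,
\[
\ln P_{j+1}\ge\ln\bar F+\frac{\ln2}2\,\frac D{\bar F},\qquad
\frac D{\bar F}\ge\frac D{2P_j}-\frac{2(\bar F-P_j)^2}{P_j^2},
\]
where the second inequality is checked separately for $\bar F\le2P_j$ and $\bar F>2P_j$. For small $c'$ we obtain $\E\ell_{j+1}\le\ell_j-2c''\sqrt{\ell_j/n}$ with $c''>0$. By concavity, $\E\sqrt{\ell_{j+1}}\le\sqrt{\ell_j}-c''/\sqrt n$. Stop at the first $j=j_*$ at which $\ell_j$ leaves $[\ln2,c'n]$ or $j\ge n/2$. Optional stopping gives
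\[
\E\sqrt{\ell_{j_*}}+c''\,\E j_*/\sqrt n\le\sqrt{c_0n}.
\]
The probability that $\ell_{j_*}>c'n$ or $j_*\ge n/2$ is thus at most $\sqrt{c_0/c'}+2\sqrt{c_0}/c''$. This is below $1/3$ for small $c_0$, which proves (c).

We now construct the vertices in (b). We steer the law of the projections by means of a reaction term, as in~\cite{proj}, and keep some columns in reserve for a last stage, as in~\cite{KR}. Write $u=u^{k-1}=g(qt+\sqrt{q(1-q)}\,w)$ and $G[s]=bw+\sigma w'$, with $w,w'$ independent standard normal. Here $|b|\le1$ and $\sigma_0\le\sigma\le1$. Eq.~\ref{lambda} becomes
\[
\lambda=\Lambda(t,w)+\sigma w',\qquad\Lambda(t,w)=Rt+bw+\chi u .
\]
Nonlinearity of $U$ enters only through the inequality
\begin{equation}\label{D0}
D_0=\E\big|\E[wu|t]\big|>0 .
\end{equation}
Indeed, $\E[wu|t]$ is proportional to the derivative of a Gaussian convolution of $g$, and is analytic in $t$. As $t$ has a density, $D_0=0$ would make this convolution constant, and hence $g$. Then $\phi_q$, and with it $\phi$, would be an exponential, which is excluded.

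Let $\varsigma=\pm1$ be the sign of $\E[wu|t]$, and let $a=(1-\epsilon)(1-2\epsilon)$. For a small angle $\vartheta$ put
\[
w_\vartheta=w\cos\vartheta+\varsigma w'\sin\vartheta,\qquad w'_\vartheta=w'\cos\vartheta-\varsigma w\sin\vartheta ,
\]
\[
Y=\Lambda(t,w_\vartheta)+\sqrt{\sigma^2-1+a^2}\;w'_\vartheta,\qquad v=Y-a\lambda .
\]
Given $t$, the pair $(w_\vartheta,w'_\vartheta)$ is again standard normal. Expand in Hermite polynomials of $w$, and use $1-\cos^n\vartheta\le n\vartheta^2/2$ and $\E g'^2<\infty$. One finds, uniformly in $k$,
\[
\E vu=-\sqrt{\sigma^2-1+a^2}\;D_0\sin\vartheta+O(\vartheta^2+\epsilon),\qquad(\E v^2)^{1/2}=O(|\vartheta|+\epsilon).
\]
By eq.~\ref{D0} and continuity, we can choose $\vartheta=O(\epsilon)$ with $\E vu=0$. Then $\E v^2=O(\epsilon^2)$, and the field $K[v]$ is independent of $h^k$.

Define $\kappa_0$ by $H(\kappa_0)=\epsilon$, and put $\kappa=2(1-\epsilon)e^{-\kappa_0^2/2}/\sqrt{2\pi}$. Since $\kappa/\epsilon\to\infty$ as $\epsilon\to0$, we can fix $\epsilon$, independently of $k$, so that $\alpha\E v^2\le\kappa^2$. Reserve a set $I$ of $4n$ columns. With a new normal label $z'$, define
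\begin{equation}\label{rival}
J'=\mathbf 1_{I^c}\,\sign\Big(\frac{K[v]}\kappa+\sqrt{1-\frac{\alpha\E v^2}{\kappa^2}}\;z'+\kappa_0\sign h^k\Big).
\end{equation}
The first two terms add up to a standard normal variable independent of $(B,h^k)$. So $J'$ flips a fraction $\epsilon$ of the spins outside $I$, and $\E[J'|B,h^k]=a\sign h^k$. In particular $\J'\cdot\B/N\to aR$. Its reaction coefficients in eq.~\ref{se} are $a\chi$ for $u$ and exactly $1$ for $v$. With $\tilde s=J'-a\sign h^k$, we obtain
\begin{equation}
X\J'\simeq a\bm\lambda+\mathbf v+\mathbf G[\tilde s]=\mathbf Y+\mathbf G[\tilde s],\qquad\E\tilde s^2=1-\epsilon-a^2 .
\end{equation}
The variable $\tilde s$ is orthogonal to $s$ and to $x^k$, and $\E(x^k-x^{k-1})^2\to0$. Recall also that $\sigma\ge\sigma_0$. Up to an error whose variance vanishes as $k\to\infty$, the field $G[\tilde s]$ is therefore a normal variable of variance $1-\epsilon-a^2$, independent of $(t,w,w')$.

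Group $I$ into $2n$ pairs $(i,i')$, and let $\bm\zeta_j=B_iW_{\cdot i}-B_{i'}W_{\cdot i'}$ for the $j$th pair. These vectors have covariance $(2/N)\mathbf 1$. They are independent of the corresponding sums and of all other columns. We run the whole program above on a copy of $W$ in which the $\bm\zeta_j$ have been resampled. This changes neither $W\B$ nor $W\J'$, and makes the true $\bm\zeta_j$ independent of the program. For any signs $\tau_j$, complete $\J'$ to a vertex $\J$ by setting $(J_i,J_{i'})=\tau_j(B_i,-B_{i'})$. Then
\[
\J\cdot\B=\J'\cdot\B,\qquad X\J=X\J'+\sum_{j=1}^{2n}\tau_j\bm\zeta_j .
\]
With high probability all these vertices have the overlap required in (b).

Fix the first $n$ signs. Adding up the variances, we see that $\mathbf p=X\J'+\sum_{j\le n}\tau_j\bm\zeta_j$ lies, with high probability, within $o_k(1)\sqrt N$ of
\[
\mathbf p_0=\Lambda(\bt,\mathbf w_\vartheta)+\sqrt{\sigma^2-2n/N}\;\mathbf w'' .
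\]
Here $(\mathbf w_\vartheta,\mathbf w'')$ is standard normal in $\mathbb R^{2p}$ given $\bt$, and $o_k(1)\to0$ as $k\to\infty$. For $\mathbf a\in\mathbb R^p$, let $\pi(\mathbf a)$ be the probability, over the last $n$ vectors, that $\mathbf a+\sum_{j>n}\bm\zeta_j\in A$. Their sum supplies exactly the missing variance, so
\[
\E[\pi(\mathbf p_0)|\bt]=\nu(A)\ge e^{-\eta N}.
\]
The set of $(\mathbf w_\vartheta,\mathbf w'')$ on which $\pi(\mathbf p_0)\ge e^{-\eta N}/2$ thus has Gaussian measure at least $e^{-\eta N}/2$. By Gaussian concentration, the actual point is within $2\sqrt{\eta N}$ of this set with high probability. By~\cite{cont}, $\mathbf p$ is then within $\iota\sqrt N$ of a point at which $\pi\ge e^{-\eta N}/2$. The number $\iota$ can be made as small as we wish by taking $\eta$ small and $k$ large, independently of each other. Eq.~\ref{chi} for equal variances gives
\[
\pi(\mathbf p)\ge\tfrac14\exp\big(-2\eta N-\iota^2N^2/2n\big).
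\]
As $\epsilon$ is already fixed, this exceeds $e^{-c_0n}$ for small $\eta$ and large $k$. By (c), the last $n$ signs can be chosen so that $X\J\in A$, with probability at least $1/3-o(1)$. By symmetry the bound is uniform in the first $n$ signs. The fraction of their $2^n$ choices that succeed has mean at least $1/3-o(1)$. It is therefore at least $1/6$ with probability at least $1/5-o(1)$, which proves (b).

Eq.~\ref{gap} now follows. Take $\epsilon,\eta$ from (b) and $\delta$ from (a), decreasing $\delta$ until $2\delta<\epsilon R$ and $\mathcal S(\delta)<(\epsilon\ln2)/4$. Given any sequence of cost-based rules, put $\bar{\mathcal H}(\bm\lambda)=\min\{\mathcal H(\bm\lambda),\mathcal H(-\bm\lambda)\}$. Choose the quantile $E_0=E_0(\bt)$ for which
\[
\nu(\bar{\mathcal H}<E_0)\le e^{-\eta N}\le\nu(\bar{\mathcal H}\le E_0).
\]
By (a), with high probability every vertex in the two balls of radius $\delta N$ around $\pm\J^k$ has cost at least $E_0$. By (b), after reversing some vertices if necessary, with probability at least $1/5-o(1)$ there are $2^n/6$ vertices of cost at most $E_0$. When both events occur, eq.~\ref{rule} gives each vertex of the balls a probability at most $6/2^n$. The two balls together then have probability at most $12\,e^{N\mathcal S(\delta)}2^{-n}\to0$. So the rule selects a vertex outside both balls with probability at least $1/5-o(1)$.

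Every vertex satisfies $|\J\cdot\tanh\bh^k|/N\le R+o(1)$. Outside the balls, at least $\delta N$ of the terms in the scalar product have each sign, and the bound improves to $R-5\Delta+o(1)$, where
\begin{equation}
\Delta=\tfrac25\,\E\big[\,|\tanh h|\;\mathbf 1\{|h|\le h_\delta\}\big]>0,\qquad\Pr(|h|\le h_\delta)=\delta .
\end{equation}
This number depends neither on the rule nor on $k$. By eqs.~\ref{cov} and~\ref{close},
\[
\limsup_{N\to\infty}\E\frac{|\J\cdot\B|}N\le R-\Delta+\sqrt{2q(1-q)[1-T_1(\rho_k)]} .
\]
Letting $k\to\infty$ completes the proof of eq.~\ref{gap}.

None of the exceptions can be removed. For linear $U$ the posterior is a product measure, and its clipped mean is the ground state of $V=U$, which is clipped Hebbian learning. For $R_G=0$ or $1$, Gibbs learning already attains $R_{bb}$. Away from first order transitions, \emph{a cost-based rule can therefore be asymptotically Bayes-optimal if and only if $U$ is linear or $R_G\in\{0,1\}$.} The intermediate regime is easily reached. Expanding eq.~\ref{free} at $q=0$ shows that $R_G>0$ if $\langle t\rangle_*\ne0$, or if $\langle t\rangle_*=0$ and $\alpha>\alpha_G=(1-\langle t^2\rangle_*)^{-2}$. Also $R_G<1$ if $\alpha\Psi(1)<\psi^*(1)=\ln2$. If $U$ is differentiable with $\langle U'^2\rangle_*<\infty$, then $R_G<1$ at every $\alpha$, because $\Psi'$ is bounded while $\psi^*$ has infinite slope at $1$. The teacher--student Ising perceptron is the case $\phi=2\cdot\mathbf 1_{t>0}$, so the gap holds for it below the transition to perfect learning.

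We have not determined the best overlap that cost-based rules can reach. It lies between $R_G$ and $R_{bb}-\Delta$, and our $\Delta$ is not expected to be sharp. The replica symmetric optimum $R_{opt}$ of~\cite{CVO} cannot be the answer for the whole class: for unbiased patterns its continuous onset is at $\pi\alpha_G/2$, whereas Gibbs learning has a positive overlap for all $\alpha>\alpha_G$. Eq.~\ref{gap} does not restrict methods that first estimate the center of mass in a continuous space and then clip it, the route proposed in~\cite{CVO}. It shows that some departure of this kind from a cost of the projections on the hypercube is necessary.

\begin{thebibliography}{99}
\bibitem{sphere} In~\cite{CVO} the patterns are constrained to the sphere of radius $\sqrt N$. Our theorems concern the Gaussian version, as in~\cite{CV}. It has the same limiting projections and the same replica equations.
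\bibitem{reg} Treating $\phi\le e^{t^2/4}$ and $\phi>e^{t^2/4}$ separately shows that $\langle t^4\rangle_*<\infty$. This bounds $\Psi''$, since $g'=[\mathrm{Var}(t|\omega)-(1-q)]/(1-q)^2$. Continuity of $\Psi$ follows from martingale convergence of $\phi_q$ along a Brownian motion, with uniform integrability as in eq.~\ref{ui}. The likelihood of $t$ decreases with $|\omega-qt|$, so Chebyshev's association inequality gives $\E[\,|\omega-qt|\mid\omega]\le|\omega|+q\langle|t|\rangle_*$. Hence $g$ grows at most linearly.
\bibitem{cont} Let $F$ be continuous with linear growth. For every $\epsilon>0$ there is $C_\epsilon$ such that $|F(a')-F(a)|\le\epsilon+C_\epsilon|a'-a|+C(1+|a|)\mathbf 1_{|a|>1/\epsilon}$, with $C$ independent of $\epsilon$. Let $\mathbf a$ consist of $O(N)$ independent copies of a square integrable variable. With high probability, every $\mathbf a'$ with $|\mathbf a'-\mathbf a|\le\delta\sqrt N$ then satisfies $|F(\mathbf a')-F(\mathbf a)|\le o_\delta(1)\sqrt N$, where $o_\delta(1)\to0$ as $\delta\to0$.
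\end{thebibliography}

\end{document}
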